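\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbf{Gr}}

\title{A computer-free proof of the unirationality of $\cH_{10,8}$ and $\cH_{13,7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Keneshlou and Tanturri proved, with the aid of a computer, that the Hurwitz schemes $\cH_{10,8}$ and $\cH_{13,7}$ are unirational. We give a short proof by hand. In each case the general curve is obtained by a single link: from a curve of genus $4$ in $\PP^1\times\PP^2$, and from the union of a curve of genus $5$ and an elliptic quintic in $\PP^6$.
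\end{abstract}

\section*{Introduction}

The Hurwitz scheme $\cH_{g,d}$ classifies simply branched maps $C\to\PP^1$ of degree $d$, where $C$ is a smooth connected complex curve of genus $g$. Its unirationality means that the general such map can be written down with free parameters. This is classical for $d\le5$, see \cite{AC}. For larger $d$, a number of cases were settled by Verra \cite{Verra}, Gei\ss\ \cite{Geiss}, Schreyer and Tanturri \cite{ST}, and Damadi and Schreyer \cite{DS}, among others; \cite{ST} contains a survey.

Keneshlou and Tanturri \cite{KT} added $\cH_{10,8}$ and $\cH_{13,7}$ to the list. They reach the first space by two successive links in $\PP^1\times\PP^2$, starting from a rational curve and five lines. For the second they link, in $\PP^6$, a general curve of genus $10$ and degree $15$. This requires the unirationality of $\cM_{10,3}$, which they derive from a double link of Gei\ss\ (see also \cite{BCF}). In both cases the smoothness of the curves and the dominance of the family rest on \texttt{Macaulay2} computations over a finite field.

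The purpose of this paper is to give a simpler proof of their result (Theorems \ref{thm108} and \ref{thm137}). It uses no computer and no parametrization of curves of genus greater than $5$.

For $\cH_{10,8}$ we start from a plane sextic of genus $4$ with a pencil of degree $10$, viewed as a curve in $\PP^1\times\PP^2$, and link it by two forms of bidegree $(2,4)$. For $\cH_{13,7}$ we keep the five quadrics of \cite{KT}, but replace the smooth curve of genus $10$ by a curve of genus $5$ meeting an elliptic quintic in five points. These reducible curves are easy to parametrize, and their ideal can be written down. Although they are special, the linked curves still depend on $35$ moduli, which is exactly the number required. In both cases smoothness comes from Bertini's theorem and dominance from a dimension count.

Several ideas are borrowed. The projective models of the curves of genus $10$ and $13$ are those of \cite{KT}. The method of linking a Serre dual model to a curve of low genus, in particular by five quadrics in $\PP^6$, is Verra's \cite{Verra}; Lemmas \ref{bertini} and \ref{genus5} are variants of statements in his paper, and we include their proofs. Farkas, Jensen and Payne \cite[\S6]{FJP} apply this method to curves of genus $13$ and degree $18$. A link by two forms of bidegree $(2,4)$ to a curve of genus $4$ is used, with a computer check, in the proof of the unirationality of $\cM_{12,4}$ in \cite{KT2}.

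Section \ref{prelim} collects the standard facts we need. Section \ref{sec108} treats $\cH_{10,8}$, and Section \ref{sec137} treats $\cH_{13,7}$.

\section{Preliminaries}\label{prelim}

\subsection{Brill--Noether theory}

Let $\cG^1_{g,d}$ be the moduli space of smooth curves of genus $g$ with a pencil of degree $d$. Counting branch points and base points shows that the simply branched, base point free pencils depend on $2g+2d-5$ moduli, and all other pencils on fewer. Since $\cH_{g,d}$ is irreducible \cite{Clebsch}, the space $\cG^1_{g,d}$ has a unique component of maximal dimension $2g+2d-5$. A cover is obtained from a pencil by choosing a basis. Therefore:
\begin{quote}
$(\ast)$ \emph{If a family of pencils over a unirational base has an image of dimension $2g+2d-5$ in $\cG^1_{g,d}$, then $\cH_{g,d}$ is unirational.}
\end{quote}
The dimensions to be reached are $31$ for $\cH_{10,8}$ and $35$ for $\cH_{13,7}$.

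We use two facts from \cite[Chapters IV and V]{ACGH}. Every curve of genus $10$ has a $g^1_6$. If $L$ is a line bundle of degree $d$ on $C$ with $h^0(L)=2$, the tangent space to $W^1_d(C)$ at $L$ is dual to the cokernel of the Petri map
\[
\mu_L\colon H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\longrightarrow H^0(\omega_C).
\]
We also recall that an elliptic normal curve of degree at least $5$ is projectively normal, that its ideal is generated by quadrics, and that the relations among these quadrics are generated by linear ones \cite[Theorem 4.a.1]{Green}.

\subsection{Liaison}

Let $(X,D)$ be one of $(\PP^1\times\PP^2,\cO(2,4))$, $(\PP^5,\cO(2))$, $(\PP^6,\cO(2))$, and put $n=\dim X$. A subspace $V\subset H^0(D)$ of dimension $n-1$ \emph{links} $\Gamma$ to $C$ if it defines a reduced curve $Y=\Gamma\cup C$, where $\Gamma$ and $C$ are curves without common components. Then $\omega_Y$ is $\cO_Y(2,5)$, $\cO_Y(2)$, $\cO_Y(3)$ respectively. The following facts are standard \cite{PS}. There is an exact sequence
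\begin{equation}\label{seq}
0\longrightarrow\cI_Y\longrightarrow\cI_\Gamma\longrightarrow\omega_C\otimes\omega_Y^{-1}\longrightarrow0,
\end{equation}
and another with $\Gamma$ and $C$ exchanged. The genera satisfy
\begin{equation}\label{genus}
2p_a(C)-2p_a(\Gamma)=\deg\omega_Y|_C-\deg\omega_Y|_\Gamma .
\end{equation}
In $\PP^n$, if one of the two curves is arithmetically Cohen--Macaulay, so is the other.

Put $M=\cO(0,1)$ on $\PP^1\times\PP^2$ and $M=\cO(1)$ on $\PP^6$, so that $\omega_Y=(D\otimes M)|_Y$. Write
\[
W=H^0(\cI_\Gamma\otimes D),\qquad L=\omega_C\otimes M^{-1}.
\]
By the Koszul complex, $\cI_Y\otimes D$ and $\cI_Y\otimes D\otimes M$ have no $H^1$, and their spaces of sections are $V$ and $V\cdot H^0(M)$. Hence \eqref{seq} gives
\begin{gather}
H^0(L)=W/V,\qquad H^0(\omega_C)=H^0(\cI_\Gamma\otimes D\otimes M)\big/V\cdot H^0(M),\label{sections}\\
h^0(\cI_C\otimes D)=\dim V+h^1(M|_\Gamma).\label{back}
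\end{gather}
Under \eqref{sections}, the map $H^0(L)\otimes H^0(M)\to H^0(\omega_C)$ is multiplication of forms.

The next lemma is a form of Bertini's theorem; compare \cite[\S4]{PS} and \cite[Proposition 3.2]{Verra}.

\begin{lemma}\label{bertini}
Let $\Gamma\subset X$ be a curve with at most nodes. Suppose that $W=H^0(\cI_\Gamma\otimes D)$ has dimension at least $n+1$ and defines, as a scheme, the disjoint union of $\Gamma$ and a reduced finite set $\Sigma$. Then a general $V\in\Gr(n-1,W)$ links $\Gamma$ to a smooth curve $C$. If $X\ne\PP^5$, $\dim W=n+1$ and $\deg L>\#\Sigma$, then $C$ is irreducible.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal sheaf of $\Gamma\cup\Sigma$ and $\widetilde X$ its blow-up. Then $W$ defines a morphism $\varphi\colon\widetilde X\to\PP(W^*)$. Let $\widetilde C$ be the preimage of the linear space defined by $V$. The fibre of $\widetilde C$ over $x\in\Gamma\cup\Sigma$ is the projectivized cokernel of $V\to\cI/\mathfrak m_x\cI$. The target of this map is a quotient of $W$, of dimension $n$ for $x\in\Sigma$ and $n-1$ for $x\in\Gamma$. Square matrices of corank $k$ have codimension $k^2$. So for general $V$ the cokernel has dimension $1$ at the points of $\Sigma$ and at finitely many smooth points of $\Gamma$, and vanishes at all other points of $\Gamma$.

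Thus $\widetilde C$ lies in the smooth locus of $\widetilde X$, and is a smooth curve by Bertini's theorem. Its non-empty fibres over $X$ are single reduced points, so it maps isomorphically onto a curve $C\subset X$. The scheme defined by $V$ is supported on $\Gamma\cup C$ and is generically reduced. Being a complete intersection, it is reduced.

Under the last assumptions, $\widetilde C$ is the preimage of a general line of $\PP^n$. It maps to this line by the pencil $W/V=H^0(L)$, whose base divisor is $\Sigma$ by \eqref{seq}. As $\deg L>\#\Sigma$, it maps onto the line. So $\varphi$ is surjective, and the preimage of a general line is irreducible, again by Bertini's theorem.
\end{proof}

\section{Unirationality of $\cH_{10,8}$}\label{sec108}

In this section $X=\PP^1\times\PP^2$, and $t_0,t_1$ are coordinates on $\PP^1$. Let $\cF$ be the family of smooth connected curves $\Gamma\subset X$ of genus $4$ such that $\cO_\Gamma(1,0)$ has degree $10$ and $\cO_\Gamma(0,1)$ is non-special of degree $6$.

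\subsection{The curve of genus $4$}

\begin{proposition}\label{genus4}
There is a curve $\Gamma\in\cF$ such that $W=H^0(\cI_\Gamma(2,4))$ has the following properties:
\begin{enumerate}
\item[(a)] $\dim W=4$;
\item[(b)] $W$ defines the disjoint union of $\Gamma$ and at most two reduced points;
\item[(c)] the multiplication $W\otimes H^0(\cO(0,1))\to H^0(\cO(2,5))$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_0,f_1$ be general plane quartics. The surface $S\subset X$ defined by $s=t_0f_0+t_1f_1$ is the blow-up of $\PP^2$ at their sixteen common points, which we call $a_1,\dots,a_6$, $b_1,b_2$, $c_1,\dots,c_8$. By the general position theorem \cite[III.1]{ACGH}, any thirteen of these impose independent conditions on quartics. So any thirteen can be moved freely, and may be treated as general points of the plane. Let $\ell$ be the class of a line, and let $a,b,c$ be the sums of the exceptional curves over the three groups of points. On $S$ the class of $\cO(1,0)$ is $4\ell-a-b-c$, so that of $\cO(2,4)$ is
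\[
12\ell-2a-2b-2c=(6\ell-2a-b)+(6\ell-b-2c).
\]

The second summand comes from the del Pezzo surface of degree $1$ obtained by blowing up the $c_i$. There $|6\ell-2c|$ defines a double cover of a quadric cone in $\PP^3$. The members through $b_1,b_2$ form a pencil whose base scheme consists of four reduced points $b_1,b_2,b_1',b_2'$. No $a_i$ is among them, because each $a_i$ is general with respect to the ten points $b_j,c_k$. So on $S$ the system $|F|=|6\ell-b-2c|$ is a pencil with reduced base scheme $\{b_1',b_2'\}$.

The first summand comes from the cubic surface obtained by blowing up the $a_i$, where it is cut out by the quadrics through $b_1,b_2$. Hence it has no base points on $S$, and its general member $\Gamma$ is a smooth connected curve of genus $4$ missing $b_1',b_2'$. Its bidegree is $(24-12-2,\,6)=(10,6)$. By adjunction $H^0(\omega_\Gamma(-\ell))=H^0(\cO_S(2\ell-a+c))$, which is zero because the $a_i$ lie on no conic. Thus $\Gamma\in\cF$.

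Since $H^1(\cO_X(1,0))=0$, every section of $\cO_S(2,4)$ lifts to $X$. So $W$ has a basis $st_0,st_1,w_0,w_1$, where $w_i$ cuts out $\Gamma+F_i$ on $S$ and $F_0,F_1$ span $|F|$. This proves (a) and (b). For (c), suppose that
\[
w_0m_0+w_1m_1+s(t_0m_2+t_1m_3)=0,\qquad m_i\in H^0(\cO(0,1)).
\]
The curves $F_0,F_1$ have no common component and $F_i\cdot\ell=6>1$, so restriction to $S$ gives $m_0=m_1=0$. Then $m_2=m_3=0$ as well.
\end{proof}

\subsection{The parametrization}

\begin{theorem}\label{thm108}
The Hurwitz scheme $\cH_{10,8}$ is unirational.
\end{theorem}

\begin{proof}
A member of $\cF$ is given by a curve of genus $4$, non-special line bundles of degrees $10$ and $6$, a pair of sections of the first and a triple of sections of the second. The pair and the triple are taken up to scalars. So $\cF$, which is non-empty by Proposition \ref{genus4}, is irreducible of dimension $9+4+4+13+8=38$. It is unirational: take ten general points $p_i$ of $\PP^1\times\PP^1$, a curve of type $(3,3)$ through them, and the line bundles $\omega(p_1+\dots+p_4)$ and $\cO(p_5+\dots+p_{10})$. These data are general by Jacobi inversion, and the sections vary in vector bundles.

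By Riemann--Roch, $\dim W\ge45-41=4$ on all of $\cF$. Hence (a) holds on a dense open set, over which the spaces $W$ form a vector bundle. There (b) and (c) are open conditions, so they hold for general $\Gamma$. The pairs $(\Gamma,V)$ with $V\in\Gr(2,W)$ form a unirational variety of dimension $42$.

By Lemma \ref{bertini} and \eqref{genus}, a general pair yields a smooth curve $C$ of bidegree $(16,16)-(10,6)=(6,10)$ and genus $10$. It is irreducible because $\deg L=8>2$. By \eqref{sections} we have $h^0(L)=2$, and so $h^0(\cO_C(0,1))=3$. By (c) and \eqref{sections}, the map
\[
H^0(L)\otimes H^0(\cO_X(0,1))\longrightarrow H^0(\omega_C)
\]
is injective. Thus $C\to\PP^2$ is given by the complete series $|\omega_C\otimes L^{-1}|$, and $\mu_L$ is injective. Let $A$ be the $g^1_6$ given by $C\to\PP^1$.

We now count moduli. By \eqref{back}, $V=H^0(\cI_C(2,4))$, so the curve $C\subset X$ determines $(\Gamma,V)$. The triple $(C,A,L)$ determines $C\subset X$ up to $\mathrm{PGL}_2\times\mathrm{PGL}_3$. Hence our triples depend on at least $42-11=31$ moduli. For fixed $(C,A)$, the bundle $L$ moves in dimension at most $\dim\operatorname{coker}\mu_L=4$. So the pairs $(C,A)$ depend on at least $27$ moduli, and fill a dense subset of the largest component of $\cG^1_{10,6}$. Now $\cG^1_{10,6}\to\cM_{10}$ is a surjection of spaces of dimension $27$. Therefore $C$ is a general curve of genus $10$, and it has only finitely many $g^1_6$'s. It follows that the pairs $(C,L)$ depend on $31$ moduli, and $(\ast)$ applies.
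\end{proof}

\section{Unirationality of $\cH_{13,7}$}\label{sec137}

\subsection{The reducible curve}

We begin with the component of genus $5$. The following argument is the hyperplane section of a construction in \cite[\S5]{Verra}.

\begin{lemma}\label{genus5}
A general line bundle $N$ of degree $10$ on a general curve $B$ of genus $5$ embeds it in $\PP^5$, with homogeneous ideal generated by five independent quadrics.
\end{lemma}

\begin{proof}
By Lemma \ref{bertini} and \eqref{genus}, four general quadrics link an elliptic normal sextic $Z\subset\PP^5$ to a smooth curve $B$ of degree $10$ and genus $5$. Like $Z$, the curve $B$ is arithmetically Cohen--Macaulay, hence connected and projectively normal. By \eqref{seq}, $\cI_B/\cI_Y\cong\cO_Z(-2)$. As $Z$ is projectively normal, the ideal of $B$ is generated by the four quadrics and one more. Having a projectively normal embedding with ideal generated by quadrics is an open condition on the irreducible family of pairs $(B,N)$, and the number of quadrics is then $21-16=5$.
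\end{proof}

Take a general point of $\cM_{5,8}\times\cM_{1,5}$. It consists of a curve $B$ of genus $5$ with divisors $\Delta=p_1+\dots+p_5$ and $P=p_6+p_7+p_8$, and a curve $E$ of genus $1$ with a divisor $\Delta'=p_1'+\dots+p_5'$. Put
\[
A=\omega_B(-P),\qquad N=A(\Delta).
\]
Then $|A|$ is a base point free pencil, $h^0(\cO_B(\Delta))=1$, and $N$ is a general line bundle of degree $10$.

Embed $B$ in $\PP^5$ by $|N|$. Since $h^0(A)=h^0(A(p_i))=2$ for $i\le5$, the points of $\Delta$ span a $\PP^3$, and so do any four of them. In other words, they form a projective frame of this $\PP^3$. Embed $E$ in $\PP^4$ by $|\Delta'|$; then $\Delta'$ is a projective frame of a hyperplane. Identify the two copies of $\PP^3$ by the unique projectivity sending each $p_i$ to $p_i'$, and place both ambient spaces in $\PP^6$ as
\[
\PP^5=\{y=0\},\qquad\PP^4=\{t_0=t_1=0\},\qquad\PP^5\cap\PP^4=\PP^3 .
\]
The curve $\Gamma=B\cup E\subset\PP^6$ has five nodes, degree $15$ and arithmetic genus $10$.

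\begin{proposition}\label{ideal}
The homogeneous ideal of $\Gamma$ is generated by seven independent quadrics $yt_0,\,yt_1,\,Q_1,\dots,Q_5$. The restrictions of the $Q_i$ to $\PP^4$ generate the ideal of $E$.
\end{proposition}

\begin{proof}
The spaces of quadrics through $B\subset\PP^5$, through $E\subset\PP^4$ and through $\Delta\subset\PP^3$ all have dimension $5$. We claim that the first two restrict injectively, hence isomorphically, to the third. For $E$ this holds because $E$ lies on no reducible quadric. For $B$, write $t_i|_B=\delta\alpha_i$, where $\delta$ spans $H^0(\cO_B(\Delta))$ and $\alpha_0,\alpha_1$ is a basis of $H^0(A)$. Suppose that a quadric $t_0m_0+t_1m_1$ vanishes on $B$. As $\alpha_0,\alpha_1$ have no common zero, $(m_0,m_1)=\sigma(\alpha_1,-\alpha_0)$ for some $\sigma\in H^0(N\otimes A^{-1})=\mathbb C\delta$. So $(m_0,m_1)$ is a multiple of $(t_1,-t_0)$, and the quadric is zero.

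Consequently there are quadrics $Q_1,\dots,Q_5$ on $\PP^6$ which restrict to generators of the ideal of $B$ in $\PP^5$, and to generators of the ideal of $E$ in $\PP^4$. Modulo the $Q_i$, a form vanishing on $\Gamma$ can thus be written as $yf$. The form $f$ vanishes on $E$, so it lies in $(t_0,t_1,Q_1,\dots,Q_5)$.
\end{proof}

\subsection{The parametrization}

\begin{theorem}\label{thm137}
The Hurwitz scheme $\cH_{13,7}$ is unirational.
\end{theorem}

\begin{proof}
The space $\cM_{5,8}\times\cM_{1,5}$ has dimension $20+5=25$. It is dominated by a rational variety $T$: choose eight points of $\PP^4$ with a net of quadrics through them, and five points of $\PP^2$ with a cubic through them. The construction of $\Gamma$ involves only choices of bases of vector spaces, so it can be performed over an open subset of $T$. Adding the choice of $V\in\Gr(5,W)$, where $W=H^0(\cI_\Gamma(2))$ has dimension $7$, we obtain a family of pairs $(\Gamma,V)$ with a rational base.

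The curve $\Gamma\subset\PP^6$ determines $(B,\Delta,E,\Delta')$. It also determines $P$, the only member of $|\omega_B(\Delta)\otimes N^{-1}|$. Being stable and non-degenerate, $\Gamma$ is preserved by only finitely many projectivities. Hence, up to projectivities, the pairs $(\Gamma,V)$ depend on $25+10=35$ moduli.

By Proposition \ref{ideal}, Lemma \ref{bertini} and \eqref{genus}, a general pair yields a smooth irreducible curve $C$ of degree $17$ and genus $13$. The bundle $L=\omega_C(-1)$ has degree $7$. Since $V$ is general, $W=V\oplus\langle yt_0,yt_1\rangle$, so by \eqref{sections} the classes of $yt_0,yt_1$ form a basis of $H^0(L)$. The exact sequence
\[
0\longrightarrow\cO_E\longrightarrow\cO_\Gamma(1)\longrightarrow N\longrightarrow0
\]
gives $h^1(\cO_\Gamma(1))\le1$, so $h^0(\cI_C(2))\le6$ by \eqref{back}. In particular $C$ lies in no hyperplane. As $h^0(\cO_C(1))=7$ by Riemann--Roch, $C$ is embedded by the complete series $|\omega_C\otimes L^{-1}|$. Thus $(C,L)$ determines $C\subset\PP^6$ up to projectivities.

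By $(\ast)$, it remains to show that $C\subset\PP^6$ determines $(\Gamma,V)$ among the general pairs. We recover in turn $\PP^4$, $E$ and $V$.

\emph{The space $\PP^4$.} Since $W$ generates the ideal of $\Gamma$, the Petri map $\mu_L$ is surjective by \eqref{sections}. Its kernel has dimension $14-13=1$, so it is spanned by $[yt_0]\otimes t_1-[yt_1]\otimes t_0$. This tensor determines $\langle t_0,t_1\rangle$, and hence $\PP^4$.

\emph{The curve $E$.} The quadrics through $C$ restrict on $\PP^4$ to a space of dimension at most $6$. This space contains $V|_{\PP^4}$, which is the space of quadrics through $E$. Suppose that it also contains the quadrics through another elliptic normal quintic $E'\subset\PP^4$. Then the latter have a basis $u_1,\dots,u_5$ such that $u_1,\dots,u_4$ vanish on $E$ and $u_5$ does not. The relations among the $u_i$ are generated by linear ones, and $u_5$ occurs in a Koszul relation. So there is a linear relation $\sum l_iu_i=0$ with $l_5\neq0$. Then $l_5u_5$ vanishes on $E$, which is impossible because $E$ is irreducible and spans $\PP^4$.

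\emph{The space $V$.} It links $B$ to $C\cup E$, and $h^1(N)=0$. So $V=H^0(\cI_{C\cup E}(2))$ by \eqref{back}. Finally, $\Gamma$ is the curve linked to $C$ by $V$.
\end{proof}

\begin{remark}
The choice of $\Gamma$ was suggested by a classical fact, which the proof does not use: ten general self-associated points of $\PP^4$ are a quadric section of an elliptic normal quintic. This goes back to Bath, see \cite{EP}. Here the ten points are those of $C\cap E$, and they form the unique divisor of $|\omega_C\otimes L^{-2}|$.
\end{remark}

\end{document}
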